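\documentclass[12pt]{article}
\usepackage[margin=2.4cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{lem}{Lemma}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Op}{O_{\mathbb{P}}}
\newcommand{\op}{o_{\mathbb{P}}}

\title{\bf A Short Proof of the Limit Theorem for Generalized Laplace
Estimators in Multiple Change-Points Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a linear time series regression with shrinking shifts, Casini and Perron
(2022) obtained a Bayes-type limiting distribution for Generalized Laplace (GL)
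estimators of the break dates. We give a short, self-contained proof of their
theorem. It rests on one inequality: over the whole parameter space, the
least-squares criterion lies below a cone whose height and inverse slope are
bounded in probability. The theorem then follows path by path from dominated
convergence and convexity, with no preliminary consistency or rate result and no
moment bound for the exponentiated criterion. The same argument covers any
number of breaks, general convex losses and both smoothing regimes. We make
explicit three conditions on which the original proof relies tacitly, and show
by examples that none can be dropped.
\end{abstract}

\noindent{\bf Keywords}: Break Date, Change-point, Convexity, Generalized
Laplace Estimator, Mixingale, Quasi-posterior, Shrinkage Asymptotics.

\section{Introduction}

Within the multiple change-points model of Bai and Perron (1998), we give a
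short proof of the limit theorem for the Generalized Laplace (GL) estimators of
Casini and Perron (2022), henceforth CP. These estimators exponentiate the
least-squares criterion, weight it by a prior, and minimize an expected loss
under the resulting Quasi-posterior. The main theorem of CP [their Theorem 3.2
for one break and Theorem 5.2 for several] concerns shifts that shrink with the
sample size. It says that the normalized estimator converges in law to the Bayes
rule for a density proportional to the exponential of a two-sided Wiener process
with drift.

The original derivation proceeds in stages. It first establishes consistency and
a rate of convergence, using lemmas of Bai (1997) on three regions of the
parameter space. The squared loss is treated along the lines of Jun, Pinkse and
Wan (2015), who had shown for cube-root problems that the limit of a Laplace
estimator depends on the smoothing. General losses are treated by the method of
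Ibragimov and Has'minskii (1981), which calls for moment and large deviation
bounds on the exponentiated criterion. Multiple breaks and heavy smoothing each
need a further argument. Altogether this takes thirty-three lemmas, and we know
of no other proof. Among related contributions, Yoshida (2011) extends the
Ibragimov--Has'minskii method to quasi-likelihoods through polynomial large
deviation inequalities, while Shimizu (2022) and Gr{\o}nneberg, Hermansen and
Hjort (2026) study Bayesian procedures for shifts of fixed size with independent
errors.

Our proof uses two facts about the centered criterion $H_T$, viewed as a
function of the local parameter $u$. The first is its weak convergence on
compact sets. The second is the bound
\[
H_T(u)\le K_T-|u|/K_T\quad\text{for all admissible }u,\qquad K_T=\Op(1).
\]
Because this bound holds for the sample path, it can be exponentiated at no
cost, and it supplies a dominating function for every integral in the definition
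of the estimator. What remains is a deterministic statement about convex
functions. We prove both facts from the assumptions on the data. No result from
CP or from the rest of the change-point literature is used.

Several ingredients are borrowed. The decomposition of the criterion is that of
Bai (1997). The lower bound on its drift adapts an argument of Bai and Perron
(1998): one coefficient vector cannot fit both sides of a break. Lavielle and
Moulines (2000) combined a bound of this kind with a maximal inequality to study
least-squares estimates of shifts in mean. Our maximal inequality is proved by
the method of McLeish (1975). The convexity step is standard [see Hjort and
Pollard (1993) and, for Laplace-type estimators, Chernozhukov and Hong (2003)].
CP themselves state a linear bound for the stochastic part of the criterion, and
use an almost sure representation under heavy smoothing [their Lemmas A.14 and
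A.22]. Our contribution is a direct proof of the displayed bound for the entire
criterion and any number of breaks, together with the observation that it makes
the other stages unnecessary.

One qualification is needed. Read literally, the theorem printed in CP is not
correct: its proof relies on three conditions that are not among the listed
assumptions, and the displayed limit presupposes certain normalizations. We
prove the theorem in its full generality with these made explicit.

Section \ref{sec:model} gives the model and the assumptions. Section
\ref{sec:GL} defines the estimators, states the results and matches them with
those of CP. Section \ref{sec:concl} contains closing remarks. The proofs are in
Appendix \ref{app:proofs}, and Appendix \ref{app:ex} shows that the three
conditions cannot be omitted.

\section{The Model and the Assumptions}\label{sec:model}

We write $\|\cdot\|$ for the Euclidean norm, $\|\cdot\|_2$ for the $L^2$ norm of
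a random vector, and $|u|\triangleq\max_i|u_i|$ for $u\in\R^m$. The symbol
$\Rightarrow$ denotes weak convergence of processes in the topology of uniform
convergence on compact sets. A \emph{window} $J=(a,b]$ is the set of dates
$t\in\{1,\ldots,T\}$ with $a<t\le b$, and $|J|$ is its cardinality. An $\Op(1)$
variable is allowed to be infinite with probability tending to zero.

Since a single break is no easier for our argument, we allow $m\ge1$ breaks from
the start:
\begin{equation}\label{eq:model}
y_t=w_t'\phi^0+z_t'\delta_j^0+e_t,\qquad t\in(T_{j-1}^0,T_j^0],\quad
j=1,\ldots,m+1,
\end{equation}
where $T_0^0=0$, $T_{m+1}^0=T$, and the data may form a triangular array. The
window $(T_{j-1}^0,T_j^0]$ is regime $j$. A window is \emph{adjacent} if it lies
in one regime and has the form $(T_i^0-n,T_i^0]$ or $(T_i^0,T_i^0+n]$ with
$1\le i\le m$. Let $x_t\triangleq(w_t',z_t')'$ and $\zeta_t\triangleq z_te_t$,
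and let $\mu(J)$ be the smallest eigenvalue of $\sum_{t\in J}z_tz_t'$.

\begin{assumption}\label{as:dates}
$T_i^0=\lfloor T\lambda_i^0\rfloor$, where $\lambda^0$ is an interior point of
$\Gamma^0=\mathbf B_1\times\cdots\times\mathbf B_m$. The $\mathbf B_i$ are Borel
subsets of $(0,1)$ with $\sup\mathbf B_i<\inf\mathbf B_{i+1}$.
\end{assumption}

\begin{assumption}\label{as:shift}
$\delta_{i+1}^0-\delta_i^0=v_T\Delta_i$ with $\Delta_i\ne0$ fixed, $v_T\to0$, and
$T^{1/2-\vartheta}v_T\to\infty$ for some $\vartheta>0$.
\end{assumption}

\begin{assumption}\label{as:mix}
$\E e_t^2$ is uniformly bounded. There are a filtration $\{\F_t\}$ and constants
$\varrho_j$, the latter free of $T$, with
$\bar\varrho\triangleq\sum_{j\ge0}\varrho_j<\infty$ and, for all $t$ and $j\ge0$,
\[
\|\E(\zeta_t|\F_{t-j})\|_2\le\varrho_j,\qquad
\|\zeta_t-\E(\zeta_t|\F_{t+j})\|_2\le\varrho_{j+1}.
\]
\end{assumption}

\begin{assumption}\label{as:design}
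(i) For some integer $n_0$ and some $C_T=\Op(1)$, the eigenvalues of
$|J|^{-1}\sum_{t\in J}x_tx_t'$ lie in $[1/C_T,C_T]$ for all adjacent $J$ with
$|J|>n_0$. (ii) $T/\mu((rT,r'T])=\Op(1)$ whenever $0<r<r'<1$.
\end{assumption}

These four assumptions are implied by Assumptions 2.1--2.3, 3.2, 3.3 and 3.5 of
CP when $m=1$. When $m>1$ they are implied by their Assumptions 5.1--5.3 together
with the mixingale condition (their Assumption 2.2), which we take to be the
mixing condition invoked in their Section 5. The next assumption collects what
their proof uses beyond the printed list.

\begin{assumption}\label{as:tacit}
(i) $T^{-1/2}\sum_{t=1}^Tw_te_t=\Op(1)$.

(ii) If $(a_T,a_T+n_T]$ are nonrandom adjacent windows in regime $j$ and
$v_T^2n_T$ has a finite positive limit, then
\[
n_T^{-1}\sum_{t=a_T+1}^{a_T+n_T}z_tz_t'\overset{\PP}{\to}V_j,\qquad
n_T^{-1/2}\sum_{t=a_T+1}^{a_T+\lfloor n_Tr\rfloor}\zeta_t\Rightarrow
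\mathscr G_j(r),\quad r\in[0,1],
\]
where $V_j$ is positive definite and $\mathscr G_j$ is a Brownian motion with
covariance matrix $\Sigma_j$, possibly singular.

(iii) If $\inf\mathbf B_1=0$, then $n_T/\mu((0,n_T])=\Op(1)$ for all nonrandom
$n_T\to\infty$ with $n_T\le T_1^0$. If $\sup\mathbf B_m=1$, the same holds for
$(T-n_T,T]$ with $n_T\le T-T_m^0$.
\end{assumption}

Part (i) is exogeneity of $w_t$. It is used in Lemma A.4 of CP and is void under
pure structural change. Part (ii) is their law of large numbers and invariance
principle, which they state for windows of length of order $T$ but apply to
windows of length of order $v_T^{-2}$ [their Lemmas A.3 and A.12]. Part (iii) is
void when $\Gamma^0$ is compact, as it is in their multiple-break theorem.
Otherwise it takes the place of the iterated logarithm bound that their Lemma A.7
applies up to the ends of the sample. If within each regime $(z_t,e_t)$ is a
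stretch of a strictly stationary sequence whose law does not depend on $T$, then
(ii) and (iii) follow from the printed assumptions by a shift of the time index.

\section{Generalized Laplace Estimation}\label{sec:GL}

\subsection{The Class of Estimators}

Candidate dates $k=(k_1,\ldots,k_m)$ divide the sample into the \emph{segments}
$J_j\triangleq(k_{j-1},k_j]$, with $k_0=0$ and $k_{m+1}=T$. Let $X_k$ be the
matrix with rows
$(w_t',z_t'\mathbf 1\{t\in J_1\},\ldots,z_t'\mathbf 1\{t\in J_{m+1}\})$, let
$P_k$ be the orthogonal projection on its column space, and let
$M_k\triangleq I-P_k$. With $Y=(y_1,\ldots,y_T)'$, the sum of squared residuals
is $S(k)\triangleq\|M_kY\|^2$. Given a smoothing constant $\kappa_T>0$ and a
prior $\pi$, the Quasi-posterior is the probability density
\[
p_T(\lambda)\propto\exp\{-\kappa_TS(\lfloor T\lambda\rfloor)\}\,\pi(\lambda),
\]
where integer parts are taken coordinatewise. Put $\psi_T\triangleq Tv_T^2$. The
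GL estimator $\widehat\lambda^{\rm GL}$ minimizes
$\int l(\psi_T(s-\lambda))p_T(\lambda)d\lambda$ over $s\in\Gamma^0$. If the
minimizer is not unique or does not exist, any measurable rule based on $p_T$ may
be used to break the tie or assign a value.

\begin{assumption}\label{as:loss}
The loss $l:\R^m\to[0,\infty)$ is convex and bounded by a polynomial, and its
only zero is the origin.
\end{assumption}

\begin{assumption}\label{as:prior}
The density $\pi$ is bounded, vanishes outside $\Gamma^0$, and is positive and
continuous at $\lambda^0$.
\end{assumption}

\subsection{Normalized Version of the Risk}

Let $\Gamma_T\triangleq\psi_T(\Gamma^0-\lambda^0)$ and
$\pi_T(u)\triangleq\pi(\lambda^0+u/\psi_T)$. To $u\in\Gamma_T$ we attach the
dates $k=\lfloor T\lambda^0+u/v_T^2\rfloor$. With $k^0=(T_1^0,\ldots,T_m^0)$,
set $H_T(u)\triangleq S(k^0)-S(k)$ on $\Gamma_T$ and $H_T\triangleq0$ elsewhere.
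Then $\widehat u_T\triangleq\psi_T(\widehat\lambda^{\rm GL}-\lambda^0)$ is a
function of $H_T$, obtained by minimizing $\Psi_T(\cdot\,;H_T)$ over $\Gamma_T$,
where
\begin{equation}\label{eq:risk}
\Psi_T(s;h)\triangleq\frac{\int l(s-u)e^{\kappa_Th(u)}\pi_T(u)du}
{\int e^{\kappa_Th(u)}\pi_T(u)du}.
\end{equation}

Write $X_0,P_0$ for $X_{k^0},P_{k^0}$, and let $\theta^0$ stack the true
coefficients, so that $Y=X_0\theta^0+e$. The error made by using the dates $k$
is $d_k\triangleq(X_0-X_k)\theta^0$. Since $S(k)=\|M_k(e+d_k)\|^2$,
\begin{align}
H_T(u)&=-\|M_kd_k\|^2-2e'M_kd_k+\|P_ke\|^2-\|P_0e\|^2\label{eq:dec1}\\
&=-\|d_k\|^2-2e'd_k+\|P_k(e+d_k)\|^2-\|P_0e\|^2.\label{eq:dec2}
\end{align}
The first form will give the global bound and the second the local limit. The
limit process is $\V(u)\triangleq\sum_{i=1}^m\V_i(u_i)$, where
\begin{equation}\label{eq:V}
\V_i(s)\triangleq
\begin{cases}
2(\Delta_i'\Sigma_i\Delta_i)^{1/2}W_1^{(i)}(-s)-|s|\,\Delta_i'V_i\Delta_i,
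&s\le0,\\
2(\Delta_i'\Sigma_{i+1}\Delta_i)^{1/2}W_2^{(i)}(s)-s\,\Delta_i'V_{i+1}\Delta_i,
&s>0,
\end{cases}
\end{equation}
and the $2m$ standard Wiener processes are independent.

\subsection{Asymptotic Results}

The data enter the limit theory only through the following proposition.

\begin{prop}\label{prop:H}
Under Assumptions \ref{as:dates}--\ref{as:tacit}: (i) there are positive
$K_T=\Op(1)$ such that $H_T(u)\le K_T-|u|/K_T$ for all $u\in\Gamma_T$;
(ii) $H_T\Rightarrow\V$.
\end{prop}

\begin{thm}\label{thm:main}
Let Assumptions \ref{as:dates}--\ref{as:tacit} and
\ref{as:loss}--\ref{as:prior} hold, and let $\kappa_T\to\kappa\in(0,\infty)$.
Almost surely, the function
\[
s\mapsto\int_{\R^m}l(s-u)\,
\frac{e^{\kappa\V(u)}}{\int_{\R^m}e^{\kappa\V(w)}dw}\,du
\]
has a unique minimizer $\xi_l$, and
$\psi_T(\widehat\lambda^{\rm GL}-\lambda^0)\overset{d}{\to}\xi_l$.
\end{thm}

For a loss that is a sum over the breaks, the limit splits into one-dimensional
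problems. This is the form in which CP state their results.

\begin{cor}\label{cor:coord}
In Theorem \ref{thm:main}, let $l(r)=\sum_i\ell(\|\Delta_i\|^2r_i)$, where
$\ell$ satisfies Assumption \ref{as:loss} on $\R$. Let $\overline\V_i$ be the
process \eqref{eq:V} with $\Delta_i/\|\Delta_i\|$ in place of $\Delta_i$. Then
the variables
$T\|v_T\Delta_i\|^2(\widehat\lambda_i^{\rm GL}-\lambda_i^0)$ converge jointly in
law to the independent variables
\[
\arg\min_{s\in\R}\int_\R\ell(s-u)e^{\kappa\overline\V_i(u)}du,\qquad
i=1,\ldots,m.
\]
For $\ell(r)=r^2$ these equal
$\int ue^{\kappa\overline\V_i(u)}du\big/\int e^{\kappa\overline\V_i(u)}du$.
\end{cor}

The same proof gives the other half of the dual limit theory of CP, which they
state for one break and the squared loss.

\begin{prop}\label{prop:dual}
If $\kappa_T\to\infty$ and the other assumptions of Theorem \ref{thm:main} hold,
then
$\psi_T(\widehat\lambda^{\rm GL}-\lambda^0)\overset{d}{\to}\arg\max_u\V(u)$.
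\end{prop}

\subsection{Discussion about the Original Statement}\label{sec:disc}

Corollary \ref{cor:coord} contains Theorems 3.1--3.2 of CP when $m=1$ and their
Theorems 5.1--5.2 in general. Their criterion differs from $-S(k)$ by at most a
sign convention and a term free of $k$, so the Quasi-posteriors agree. Three
normalizations should be noted. First, our $\kappa_T$ is their
$\gamma_T/(T\|\delta_T\|^2)$. Their displayed limit is the case $\kappa=1$,
which corresponds to the Quasi-posterior in their equation (3.1); for other
values the factor $\kappa$ has to be kept. Second, the loss is scaled by the
rate of convergence, as it is in their proof. The scale is immaterial for power
and check losses. Third, the normalization $T\|v_T\Delta_i\|^2$ goes with a unit
shift direction in the limit process.

We do not need their Assumptions 3.6--3.7 or differentiability of the prior. If
$\Gamma^0$ is compact, the condition involving $\vartheta$ can be weakened to
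$\psi_T\to\infty$. CP also allow the coefficients in the two parts of the
criterion to be perturbed by amounts of order $T^{-1/2}$. Section
\ref{app:pert} shows that this changes $\widehat u_T$ by $\op(1)$, uniformly in
the perturbation.

\section{Conclusions}\label{sec:concl}

The limit theory of GL estimators of break dates reduces to a local limit and a
global linear bound for the least-squares criterion. Consistency and the rate of
convergence come out as consequences. The passage from Proposition \ref{prop:H}
to the estimator makes no use of the regression structure, so it applies to any
criterion for which these two properties can be verified.

\section*{References}
{\small
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}
\item Bai, J. (1997). Estimation of a change point in multiple regression
models. \emph{Review of Economics and Statistics} 79, 551--563.
\item Bai, J. and P. Perron (1998). Estimating and testing linear models with
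multiple structural changes. \emph{Econometrica} 66, 47--78.
\item Billingsley, P. (1999). \emph{Convergence of Probability Measures}, 2nd
ed. Wiley.
\item Casini, A. and P. Perron (2022). Generalized Laplace inference in multiple
change-points models. \emph{Econometric Theory} 38, 35--65. Numbering refers to
arXiv:1803.10871, which includes the supplement.
\item Chernozhukov, V. and H. Hong (2003). An MCMC approach to classical
estimation. \emph{Journal of Econometrics} 115, 293--346.
\item Gr{\o}nneberg, S., G. Hermansen and N. L. Hjort (2026). Estimation,
inference and model selection for jump regression models. arXiv:2602.21663.
\item Hjort, N. L. and D. Pollard (1993). Asymptotics for minimisers of convex
processes. Research report, University of Oslo.
\item Ibragimov, I. A. and R. Z. Has'minskii (1981). \emph{Statistical
Estimation: Asymptotic Theory}. Springer.
\item Jun, S. J., J. Pinkse and Y. Wan (2015). Classical Laplace estimation for
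$\sqrt[3]{n}$-consistent estimators: improved convergence rates and
rate-adaptive inference. \emph{Journal of Econometrics} 187, 201--216.
\item Kim, J. and D. Pollard (1990). Cube root asymptotics. \emph{Annals of
Statistics} 18, 191--219.
\item Lavielle, M. and E. Moulines (2000). Least-squares estimation of an
unknown number of shifts in a time series. \emph{Journal of Time Series
Analysis} 21, 33--59.
\item McLeish, D. L. (1975). A maximal inequality and dependent strong laws.
\emph{Annals of Probability} 3, 829--839.
\item Revuz, D. and M. Yor (1999). \emph{Continuous Martingales and Brownian
Motion}, 3rd ed. Springer.
\item Rockafellar, R. T. (1970). \emph{Convex Analysis}. Princeton University
Press.
\item Shimizu, K. (2022). Asymptotic properties of Bayesian inference in linear
regression with a structural break. arXiv:2201.07319.
\item Yoshida, N. (2011). Polynomial type large deviation inequalities and
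quasi-likelihood analysis for stochastic differential equations. \emph{Annals of
the Institute of Statistical Mathematics} 63, 431--479.
\end{list}}

\appendix
\section{Mathematical Appendix}\label{app:proofs}

\subsection{Additional Notation}

Throughout, $T$ is large. We write $a\lesssim b$ if $a\le C_Tb$ for all
$u\in\Gamma_T$, where $C_T=\Op(1)$ does not depend on $u$. For a window $J$, let
$A(J)$ be the maximum of $\|\sum_{t\in J'}\zeta_t\|$ over windows $J'\subset J$.

Fix $\epsilon>0$ with $2\epsilon$ smaller than $\lambda_1^0$, $1-\lambda_m^0$,
every gap $\inf\mathbf B_{i+1}-\sup\mathbf B_i$, and those of $\inf\mathbf B_1$
and $1-\sup\mathbf B_m$ that are positive. Let
$L\triangleq\lfloor\epsilon T\rfloor$. For $i\ne j$, each of $k_i,T_i^0$ is then
at distance at least $2L$ from each of $k_j,T_j^0$, and
$2L\le T_i^0\le T-2L$. Let $I_i$ be the window between $k_i$ and $T_i^0$. These
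windows are adjacent and disjoint, and the entries of $d_k$ are
\begin{equation}\label{eq:d}
d_{k,t}=v_T\sum_{i=1}^m\operatorname{sgn}(k_i-T_i^0)\,z_t'\Delta_i\,
\mathbf 1\{t\in I_i\}.
\end{equation}
Put $\rho\triangleq v_T^2\max_i|I_i|$. As $v_T^2|I_i|$ is within $v_T^2$ of
$|u_i|$, the number $\rho$ is within $v_T^2$ of $|u|$.

\subsection{Preliminary Lemmas}

The first two lemmas concern the partial sums of $\zeta_t$. The third is
deterministic.

\begin{lem}\label{lem:max}
$\|A(J)\|_2\le8\bar\varrho\,|J|^{1/2}$ for every nonrandom window $J$.
\end{lem}

\begin{proof}
Let $D_{t,j}=\E(\zeta_t|\F_{t+j})-\E(\zeta_t|\F_{t+j-1})$. By Assumption
\ref{as:mix}, $\zeta_t=\sum_{j\in\mathbb Z}D_{t,j}$ in $L^2$ and
$\|D_{t,j}\|_2\le\varrho_{|j|}$. For fixed $j$ the $D_{t,j}$ are martingale
differences. By Doob's inequality, the maximal norm of their partial sums over
$J$ is at most $2\varrho_{|j|}|J|^{1/2}$ in $L^2$. Sum over $j$, and write a sum
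over $J'$ as a difference of two partial sums.
\end{proof}

\begin{lem}\label{lem:indep}
Let $v_T^2n$ have a finite positive limit. The $2m$ partial sum processes of
Assumption \ref{as:tacit}(ii) on the windows $(T_i^0-n,T_i^0]$ and
$(T_i^0,T_i^0+n]$ converge jointly, and their limits are independent.
\end{lem}

\begin{proof}
The windows are disjoint since $n=o(T)$. List their dates as
$t_1<\cdots<t_{2mn}$ and set $U_T(s)=n^{-1/2}\sum_{a\le ns}\zeta_{t_a}$ for
$0\le s\le2m$. By assumption $\{U_T\}$ is tight, and any weak limit point $U$ is
continuous and has Brownian increments on each interval $[j-1,j]$.

Fix $0<s<s'$ and let $\tau=t_{\lfloor ns\rfloor}$. Assumption \ref{as:mix} gives,
for $r\le s$,
\[
\|U_T(r)-\E(U_T(r)|\F_\tau)\|_2\le\bar\varrho\,n^{-1/2},\qquad
\|\E(U_T(s')-U_T(s)|\F_\tau)\|_2\le\bar\varrho\,n^{-1/2}.
\]
Also $U_T(s')-U_T(s)$ is bounded in $L^2$ by Lemma \ref{lem:max}. Hence
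$\E[F\cdot(U_T(s')-U_T(s))]\to0$ whenever $F$ is a bounded Lipschitz function of
finitely many $U_T(r)$ with $r\le s$. By uniform integrability, $U$ is a
martingale. Its quadratic covariation is nonrandom, because this is so on each
$[j-1,j]$. By L\'evy's theorem, a continuous martingale with nonrandom quadratic
covariation has independent Gaussian increments [cf.\ Revuz and Yor (1999),
Section IV.3]. This identifies the law of $U$ and proves the claim.
\end{proof}

\begin{lem}\label{lem:det}
Let $T\to\infty$ along any subsequence. Let $h_T$ be Borel functions on $\R^m$
that converge uniformly on compact sets to a continuous $h$, and suppose that
$h_T(u)\le K-|u|/K$ on $\Gamma_T$ for a constant $K>0$.

(i) If $\kappa_T\to\kappa\in(0,\infty)$, then
$\Psi(s)\triangleq\int l(s-u)e^{\kappa h(u)}du\big/\int e^{\kappa h(u)}du$ has a
unique minimizer $\xi$.

(ii) If $\kappa_T\to\infty$, assume that $h$ has a unique maximizer $\xi$.

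\noindent In either case $\Psi_T(\cdot\,;h_T)$ attains its minimum over
$\Gamma_T$ for large $T$, and every choice of minimizers converges to $\xi$.
\end{lem}

\begin{proof}
Every compact set is eventually contained in $\Gamma_T$, and
$\pi_T\to\pi(\lambda^0)>0$ uniformly on it. In particular $h(u)\le K-|u|/K$
everywhere. Write $\Psi_T=\Psi_T(\cdot\,;h_T)$.

In case (i), the integrands in \eqref{eq:risk} are eventually bounded by a
polynomial times $e^{-\kappa|u|/(2K)}$. So $\Psi_T\to\Psi$ pointwise by dominated
convergence. A nonnegative convex function with a single zero tends to infinity
at infinity, and by Fatou's lemma so does $\Psi$. For $s\ne s'$, the continuous
function
\[
u\mapsto l(s-u)+l(s'-u)-2l\big((s+s')/2-u\big)
\]
is nonnegative, and is positive at $u=(s+s')/2$. Thus $\Psi$ is strictly convex
and has a unique minimizer.

In case (ii), fix $\eta>0$. By the common upper bound and the local uniform
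convergence, there are $c\in\R$ and $\gamma>0$ such that eventually
$h_T\ge c+\gamma$ on a fixed ball around $\xi$, while $h_T\le c$ on
$\{u\in\Gamma_T:|u-\xi|>\eta\}$. On the latter set, once $\kappa_T\ge1$, the
normalized density in \eqref{eq:risk} is at most
\[
Ce^{-\kappa_T\gamma}e^{\kappa_T(h_T(u)-c)}\le
Ce^{-\kappa_T\gamma}e^{K-c-|u|/K}.
\]
So this set contributes $o(1)$ both to the total mass and to $\Psi_T(s)$. As
$\eta$ is arbitrary, $\Psi_T(s)\to\Psi(s)\triangleq l(s-\xi)$, whose unique
minimizer is $\xi$.

Finite convex functions that converge pointwise on $\R^m$ to a finite limit
converge uniformly on compact sets [Rockafellar (1970), Theorem 10.8]. In both
cases, therefore, for any $\eta>0$ we eventually have $\Psi_T(s)>\Psi_T(\xi)$ on
$|s-\xi|=\eta$, and by convexity also on $|s-\xi|>\eta$. The compact set
$\{|s-\xi|\le\eta\}$ eventually lies in $\Gamma_T$. The minimum is then attained,
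and only in this set.
\end{proof}

\subsection{Proofs of Results in Section \ref{sec:GL}}

\subsubsection{Proof of Proposition \ref{prop:H}(i)}

We bound the first three terms of \eqref{eq:dec1} by showing that
\begin{equation}\label{eq:three}
\rho\lesssim1+\|M_kd_k\|^2,\qquad
\|P_ke\|^2\lesssim(1+\rho)^{1/2},\qquad
|e'M_kd_k|\lesssim(1+\rho)^{3/4}.
\end{equation}
These give $H_T(u)\le1-\rho/C_T+C_T(1+\rho)^{3/4}$ with $1\le C_T=\Op(1)$. The
claim follows, because $C(1+\rho)^{3/4}\le(1+\rho)/(2C)+8C^7$ and
$\rho\ge|u|-1$.

\medskip\noindent\emph{The drift.} Choose $i$ with $v_T^2|I_i|=\rho$ and let
$n=\min(|I_i|,L)$. Since $|I_i|\le T$, we have $\rho\le2v_T^2n/\epsilon$. If
$n\le n_0$ there is nothing to prove, so let $n>n_0$. The window
$(T_i^0-n,T_i^0+n]$ lies in a single segment. On it, $P_kX_0\theta^0$ therefore
has entries $x_t'b$ for a single vector $b$. The entries of $X_0\theta^0$ are
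$x_t'\beta_-$ on its left half and $x_t'\beta_+$ on its right half, where
$\|\beta_+-\beta_-\|=v_T\|\Delta_i\|$. Since $M_kd_k=M_kX_0\theta^0$, Assumption
\ref{as:design}(i) gives
\[
\|M_kd_k\|^2\ge\frac n{C_T}\big(\|b-\beta_-\|^2+\|b-\beta_+\|^2\big)
\ge\frac{nv_T^2\|\Delta_i\|^2}{2C_T}
\ge\frac{\epsilon\|\Delta_i\|^2}{4C_T}\,\rho.
\]

\medskip\noindent\emph{The projected errors.} Let $\mathbf W$ have rows $w_t'$.
Write $f\triangleq P_ke=\mathbf W\phi+\sum_jf_j$, where $f_j$ has entries
$z_t'\delta_j\mathbf 1\{t\in J_j\}$. One of the two adjacent windows of length
$L$ at $T_1^0$ lies in a single segment. Assumption \ref{as:design}(i) on that
window gives $T\|\phi\|^2\lesssim\|f\|^2$. The same assumption on the whole
regimes gives $\|\mathbf W\phi\|^2\lesssim T\|\phi\|^2$. The $f_j$ have disjoint
supports, so $\|f_j\|\le\|f-\mathbf W\phi\|\lesssim\|f\|$. Let $N(J)$ be the
explained sum of squares in the regression of $e_t$ on $z_t$ over $J$. Then
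\[
\|f\|^2=e'f\le\|\mathbf W'e\|\,\|\phi\|+\sum_jN(J_j)^{1/2}\|f_j\|,
\]
and Assumption \ref{as:tacit}(i) yields $\|P_ke\|^2\lesssim1+\sum_jN(J_j)$.
Moreover,
\begin{equation}\label{eq:sandwich}
N(J)\le A(J_+)^2/\mu(J_-)\qquad\text{whenever }J_-\subset J\subset J_+.
\end{equation}
A segment with at least $L$ dates contains one of the finitely many windows
$J_-=(rT,r'T]$ with $r,r'$ consecutive multiples of $\epsilon/3$ in $(0,1)$.
Taking $J_+=(0,T]$, Lemma \ref{lem:max} and Assumption \ref{as:design}(ii) give
$N(J_j)\lesssim1$ for all such segments.

Only the first or last segment can be shorter, and only in the cases covered by
Assumption \ref{as:tacit}(iii). By symmetry, suppose $k_1<L$. Then
$\rho\ge v_T^2L\ge\epsilon\psi_T/2$. It suffices to show $N(J_1)\lesssim R$, where
$R\triangleq\lceil\psi_T^{1/2}\rceil\ge T^\vartheta$. If $k_1\le R$, then
$N(J_1)\le\sum_{t\le R}e_t^2\lesssim R$. Otherwise $R^a<k_1\le R^{a+1}$ for one
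of the finitely many integers $1\le a<1/\vartheta$. In that case apply
\eqref{eq:sandwich} with $J_-=(0,\min(R^a,L)]$ and $J_+=(0,R^{a+1}]$. Lemma
\ref{lem:max} and Assumption \ref{as:tacit}(iii) give
$N(J_1)\lesssim R^{a+1}/R^a=R$.

\medskip\noindent\emph{The cross term.} Define
\[
Z_T\triangleq\sum_{i=1}^m\sum_{j\ge1}2^{-3j/4}\,v_T\,
A\big((T_i^0-2^jv_T^{-2},\,T_i^0+2^jv_T^{-2}]\big).
\]
By Lemma \ref{lem:max}, $\E Z_T\le C\sum_j2^{-j/4}$, so $Z_T=\Op(1)$. Taking $j$
with $2^{j-1}\le1+\rho<2^j$ and using \eqref{eq:d}, we get
$|e'd_k|\le2^{3j/4}Z_T\max_i\|\Delta_i\|\lesssim(1+\rho)^{3/4}$. Next,
$\|d_k\|^2\lesssim\rho$ by \eqref{eq:d} and Assumption \ref{as:design}(i), after
enlarging any nonempty $I_i$ to at least $n_0+1$ dates. Hence
\[
|e'M_kd_k|\le|e'd_k|+\|P_ke\|\,\|d_k\|\lesssim(1+\rho)^{3/4}.
\]
This completes the proof of \eqref{eq:three}.\hfill$\square$

\subsubsection{Proof of Proposition \ref{prop:H}(ii)}

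Fix $\bar u>0$. All orders below are uniform in $|u|\le\bar u$, where
$|I_i|\le n\triangleq\lceil\bar u/v_T^2\rceil+1$. Put $G_k=X_k'X_k/T$ and
$g_k=X_k'(e+d_k)/\sqrt T$, with $G_0,g_0$ their values at $k^0$. The rows of
$X_k-X_0$ and of $d_k$ vanish outside the windows $I_i$, and each $I_i$ lies in
one segment and one regime. Since $\sum_{I_i}x_tx_t'=\Op(v_T^{-2})$ and
$\sum_{I_i}\zeta_t=\Op(v_T^{-1})$, it follows that
\[
G_k-G_0=\Op(\psi_T^{-1}),\qquad g_k-g_0=\Op(\psi_T^{-1/2}).
\]
Assumption \ref{as:design}(i) on the whole regimes gives $G_0^{-1}=\Op(1)$. Lemma
\ref{lem:max} and Assumption \ref{as:tacit}(i) give $g_0=\Op(1)$. Therefore
\[
\|P_k(e+d_k)\|^2-\|P_0e\|^2=g_k'G_k^{-1}g_k-g_0'G_0^{-1}g_0=\op(1).
\]
By \eqref{eq:dec2} and \eqref{eq:d},
\[
H_T(u)=-\sum_{i=1}^m\Big\{v_T^2\sum_{t\in I_i}(z_t'\Delta_i)^2
+2\operatorname{sgn}(u_i)\,v_T\sum_{t\in I_i}\Delta_i'\zeta_t\Big\}+\op(1).
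\]
By Assumption \ref{as:tacit}(ii), the first term in braces converges in
probability to $|u_i|\Delta_i'V_i\Delta_i$ for each $u_i\le0$ and to
$u_i\Delta_i'V_{i+1}\Delta_i$ for each $u_i>0$. It is monotone on each half-line
and the limit is continuous, so the convergence is uniform. The second terms
converge jointly to the Wiener terms in \eqref{eq:V} by Lemma \ref{lem:indep},
since a change of sign or a time reversal of the increments leaves the law of a
Brownian motion unchanged.\hfill$\square$

\subsubsection{Proof of Theorem \ref{thm:main} and Proposition \ref{prop:dual}}
\label{app:main}

A Wiener process is almost surely $o(s)$ as $s\to\infty$, so almost every path of
$\V$ lies below some function $K-|u|/K$. In the theorem, Lemma \ref{lem:det} with
$h_T=h=\V$ shows that $\xi\triangleq\xi_l$ exists and is unique. In the
proposition, let $\xi\triangleq\arg\max\V$. It is almost surely unique by Lemma
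2.6 of Kim and Pollard (1990): a continuous Gaussian process on a
$\sigma$-compact metric space, whose increments between distinct points have
positive variance, almost surely attains its supremum at most once. We apply
this to each $\V_i$ after deleting any open half-line on which its variance is
zero, since $\V_i<\V_i(0)$ there.

By the Skorokhod representation theorem, a weakly convergent sequence whose limit
law has separable support can be realized on one probability space so that it
converges almost surely [Billingsley (1999), Theorem 6.7]. Each $H_T$ ranges over
a finite-dimensional space of step functions, $\V$ is continuous, and
$\widehat u_T$ is a function of $H_T$. By Proposition \ref{prop:H}(ii) we may
thus assume that, almost surely, $H_T\to\V$ uniformly on compact sets.

Fix $K$, and let $E_{T,K}$ be the event that $H_T(u)\le K-|u|/K$ on $\Gamma_T$.
For each sample point, apply Lemma \ref{lem:det} along those $T$ for which
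$E_{T,K}$ occurs, if there are infinitely many. This gives
$\mathbf 1_{E_{T,K}}|\widehat u_T-\xi|\to0$ almost surely. Hence, for every
$\eta>0$,
\[
\limsup_{T\to\infty}\PP(|\widehat u_T-\xi|>\eta)\le
\limsup_{T\to\infty}\PP(E_{T,K}^c).
\]
The right side depends only on the laws of the $H_T$. By Proposition
\ref{prop:H}(i) it tends to zero as $K\to\infty$.\hfill$\square$

\subsubsection{Proof of Corollary \ref{cor:coord}}

Let $c_i=\|\Delta_i\|^2$. The density proportional to $e^{\kappa\V}$ is a
product, so the $i$th coordinate of $\xi_l$, multiplied by $c_i$, minimizes
$\int\ell(s-u)e^{\kappa\V_i(u/c_i)}du$. The processes $\V_i(\cdot/c_i)$ are
independent, and by Brownian scaling they have the laws of the
$\overline\V_i$.\hfill$\square$

\subsubsection{Perturbed Coefficients}\label{app:pert}

The perturbed criterion mentioned in Section \ref{sec:disc} is obtained from
\eqref{eq:dec1} by replacing $v_T\Delta_i$ with $v_T\Delta_i+b_i/\sqrt T$ in the
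first term and with $v_T\Delta_i+\tilde b_i/\sqrt T$ in the second, for
$(b,\tilde b)$ in a compact set. Call it $\widetilde H_T$. This changes
$\Delta=(\Delta_1',\ldots,\Delta_m')'$ by $O(\psi_T^{-1/2})$. Now $d_k$ is linear
in $\Delta$, and the argument for the cross term gives
$\|d_k\|\lesssim\|\Delta\|\rho^{1/2}$ and
$|e'M_kd_k|\lesssim\|\Delta\|(1+\rho)^{3/4}$ uniformly in $\Delta$. So
\[
|\widetilde H_T(u)-H_T(u)|\lesssim\psi_T^{-1/2}(1+|u|)
\]
uniformly in $(b,\tilde b)$. For any data-dependent choice of $(b,\tilde b)$,
the process $\widetilde H_T$ thus satisfies Proposition \ref{prop:H}(i), and
$(H_T,\widetilde H_T)\Rightarrow(\V,\V)$. The proof in Section \ref{app:main},
applied to the pair, shows that the two normalized estimators differ by
$\op(1)$. Choosing $(b,\tilde b)$ to make this difference nearly maximal gives
the uniformity.\hfill$\square$

\section{The Role of Assumption \ref{as:tacit}}\label{app:ex}

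The following examples are not used in the proofs. They show that the conclusion
can fail if any one part of Assumption \ref{as:tacit} is omitted. Take $m=1$,
scalar $z_t$, $\lambda^0=1/2$, the uniform prior on $\Gamma^0=(0,1)$, the squared
loss and $\kappa_T=1$. Let $\phi^0=\delta_1^0=0$, $\Delta_1=1$ and
$v_T=T^{-1/4}$, so that $\psi_T=T^{1/2}$. Unless stated otherwise, $w_t$ is
absent and $e_t,\varepsilon_t$ are independent symmetric random signs.

In each example $(z_t,e_t)$ is second-order stationary, and the data satisfy
Assumptions 2.1--2.4 and 3.3--3.5 of CP with $V_j=\Sigma_j=1$. As for their
Assumption 3.6, $\zeta_t$ is white noise near the break, and a direct calculation
shows that $\E S(k)$ is smallest at $k^0$ for large $T$. Their theorem would give
the limit
\[
\xi=\int ue^{2W(u)-|u|}du\Big/\int e^{2W(u)-|u|}du,
\]
with $W$ a two-sided Wiener process. The numerator is a difference of two
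independent nonconstant variables, so $\PP(\xi\ne0)>0$.

\medskip\noindent\emph{Part (i).} Let $z_t=1$ and let $w_t=e_t$ be i.i.d.\
standard normal. The same data satisfy \eqref{eq:model} with $\phi^0=1$ and zero
errors. Theorem \ref{thm:main} applies to that representation with $\Sigma_j=0$,
so the limit is $0$.

\medskip\noindent\emph{Part (ii).} Let $z_t=a\varepsilon_t$ for
$|t-T/2|\le T^{3/4}$ and $z_t=\varepsilon_t$ otherwise, where $a>0$ is
independent of the signs and $a^2$ equals $1/2$ or $3/2$ with equal probability.
Conditionally on $a$, Theorem \ref{thm:main} applies with $V_j=\Sigma_j=a^2$. By
scaling, the limit is $\xi/a^2$ with $\xi$ independent of $a$. This is not the
law of $\xi$. Otherwise, taking logarithms of absolute values on $\{\xi\ne0\}$,
the characteristic function of $\log a^2$ would equal one near the origin.

\medskip\noindent\emph{Part (iii).} Let $n=\lfloor\psi_T\rfloor$, and let $\chi$
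be independent of the signs and equal to $0,1,-1$ with probabilities
$7/8,1/16,1/16$. For $t>n$ put $z_t=\varepsilon_t$. For $t\le n$ put
$z_t=2^{-T}\chi e_t$ if $\chi\ne0$ and $z_t=c_T\varepsilon_t$ if $\chi=0$, with
$c_T$ chosen so that $\E z_t^2=1$. Then $\zeta_t$ is within $2^{-T}$ of a
martingale difference sequence. On $\{\chi\ne0\}$ the date $k=n$ fits the first
segment exactly, so
\[
S(n)\le\sum_{t>n}y_t^2=T-\psi_T/2+\Op(\psi_T^{1/2}).
\]
On the other hand $S(k^0)=T-\Op(1)$, and Proposition \ref{prop:H}(i), applied to
the parameter space $[1/4,1)$, gives $S(\lfloor T\lambda\rfloor)\ge T-\Op(1)$
uniformly on that space. The date $n$ has prior mass $1/T$. On $\{\chi\ne0\}$ the
Quasi-posterior mass of $[1/4,1)$ is therefore at most
$T\exp\{-\psi_T/2+\Op(\psi_T^{1/2})\}=\op(1)$, and the estimator is not
consistent.

\end{document}
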